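# Faithful Ultrafunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ultrafunctions are generalized functions defined on a hyperfinite grid. They form an algebra and have local derivatives which satisfy the formula of integration by parts. These properties do not guarantee that a problem keeps its classical solution when it is rewritten for ultrafunctions. In this paper we construct on $\mathbb R^N$, $N\ge2$, a space in which *every* ultrafunction and its generalized gradient agree, up to an infinitesimal relative error, with an internal $C^1$ function and its ordinary gradient. In this space the Rellich theorem, the div-curl lemma and a weak chain rule hold. Coercive variational problems, vectorial and nonconvex ones included, have their classical infimum, and their minimizers are infinitely close to limits of classical minimizing sequences. We also prove an impossibility theorem: on a torus of even dimension, an index obstruction excludes any such space.

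**Keywords.** Ultrafunctions, Nonstandard Analysis, Calculus of Variations, summation by parts, compensated compactness, index theorem.

## 1 Introduction

Ultrafunctions are a kind of generalized functions based on the hyperreal numbers. Benci introduced them in [2] so that differential and variational problems could be solved by finite dimensional arguments, also when no distribution solves them. At first they formed a hyperfinite Galerkin space. Benci, Berselli and Grisanti [5] developed them into a calculus on a hyperfinite grid $\Gamma$. This calculus consists of an algebra of functions, a pointwise integral $\oint$, and local derivatives $D_i$ which extend the classical ones and can be integrated by parts. Further models are given in [6, 3, 4].

In such a calculus the functional $\int f(x,u,\nabla u)\,dx$ is replaced by $\oint f(x,u,Du)\,dx$, and one needs to know whether the two minimum problems have the same answer. The axioms tie $D$ to $\nabla$ on classical functions and in the sense of distributions. A minimizer, however, is an arbitrary grid function. It might oscillate from node to node while $Du=0$, or the values of $Du$ might be distributed as those of no gradient can be. The comparison with Sobolev minimizers in [5, Section 6.1] takes for granted that a bound on $Du$ is a Sobolev bound. To our knowledge, no model has been shown to exclude these phenomena.

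Our main result (Theorem 3) is that for $N\ge2$ they can be excluded altogether. We construct a space in which every ultrafunction $u$ determines, linearly and locally, an internal $C^1$ function $\Pi u$ such that, on bounded sets,
$$\|\Pi u-u\|_{L^\infty}+\|\nabla\Pi u-Du\|_{L^q}\le\varepsilon\,\|Du\|_{L^1}\qquad(1\le q<\infty).$$
Here $\varepsilon$ is a fixed infinitesimal. We call such a space *faithful*. Its main properties are the following:

1. the chain rule and the Leibniz rule hold, in the sense of distributions, for all bounded ultrafunctions of finite variation (Theorem 6);
2. the Rellich theorem and the div-curl lemma hold (Theorems 5 and 7);
3. coercive variational problems have the classical infimum and the classical relaxed minimizers, with no convexity assumption (Theorem 17);
4. the Sobolev and Korn inequalities keep their best constants, and the Laplacian has no spurious eigenvalues (Corollaries 18 and 19).

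The impossibility theorem of Schwartz [15] forbids an exact Leibniz rule in an algebra of this kind, and property 1 recovers a weak form of it. There is a second obstruction, of a topological nature. Since $u$ and $D_iu$ belong to the same algebra, a square elliptic system becomes a square matrix, which has index zero. We deduce that on a torus of even dimension the div-curl lemma fails in every consistent hyperfinite calculus in which only constants have zero gradient (Theorem 14). So in even dimension a faithful space cannot be periodic. Our construction moves the obstruction to infinity.

Several ingredients have predecessors. The grid functions of Bottazzi [7] relate finite differences to distributions and Young measures. The link between positive quadratures and summation by parts on general function spaces is studied in [10], and spurious null vectors are discussed in [9]. Discrete compactness is one of the basic conditions of [8]. Conforming finite elements have true gradients, but these do not lie in the space of the unknowns. The topological obstruction is related to the fermion doubling theorem of Nielsen and Ninomiya [14]. Our way around it is a form of the Eilenberg swindle, and it resembles the domain wall construction of Kaplan [11].

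The results concern first derivatives, and we do not claim that the $D_i$ commute. One feature of [5] has to be changed: perimeters are computed from mollified characteristic functions. Remark 8 shows that the chain rule forces this change.

### 1.1 Plan of the paper

Section 2 recalls what we need of $\Lambda$-theory. Section 3 defines faithful spaces and states the existence theorem. Section 4 develops their differential calculus. Section 5 contains the construction, which is a statement about finite matrices. Section 6 proves the impossibility theorem, and Section 7 treats variational problems.

### 1.2 Notations

- $|E|$ is the Lebesgue measure of $E$, $\chi_E$ is its characteristic function, and $E_\varepsilon$ is its open $\varepsilon$-neighborhood.
- $B_r(a)$ is the open ball, $B_r=B_r(0)$, and $e_1,\dots,e_N$ is the canonical basis.
- $\mathcal D$ and $\mathcal D'$ are the test functions and the distributions on $\mathbb R^N$.
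- $\rho_t$ is a standard nonnegative mollifier supported in $B_t$.
- $x\sim y$ means that $x-y$ is infinitesimal, and $o(1)$ denotes an infinitesimal.
- Stars are omitted on standard functions, integrals and norms.

## 2 $\Lambda$-theory

Let $\mathfrak L$ be the family of finite subsets of the superstructure over $\mathbb R$, with a fine ultrafilter. The $\Lambda$-limit of a bounded net indexed by $\lambda\in\mathfrak L$ is its class in the ultrapower. Such limits are called *internal*, limits of finite sets are *hyperfinite*, and $E^*$ is the limit of the constant net $E$. We refer to [5, Section 2] and [12], and we use three facts.

- **Transfer.** An elementary property of all the terms of a net passes to its limit. In particular, spaces of hyperfinite dimension obey the rules of finite dimensional linear algebra.
- Every standard object belongs to $\lambda$ eventually.
- If $K$ is a compact subset of a Banach space, each element of $K^*$ is infinitely close in norm to a standard element of $K$.

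## 3 Ultrafunctions

### 3.1 Spaces of ultrafunctions

Fix a vector space $V$ of locally integrable functions on $\mathbb R^N$. We assume that $V$ contains $1$, is closed under multiplication by continuous functions, and contains no nonzero function which vanishes almost everywhere. One may take $V=C^0(\mathbb R^N)$, or the module generated by $1$ and the density functions $\theta_E$ of the special Caccioppoli sets of [5].

Let $\Gamma$ be a hyperfinite set with $\mathbb R^N\subset\Gamma\subset(\mathbb R^N)^*$, and let $\{\eta_a\}_{a\in\Gamma}$ be an internal family of positive weights. We denote by $V_\Lambda$ the algebra of all internal functions $\Gamma\to\mathbb R^*$, and we set
$$\oint u\,dx=\sum_{a\in\Gamma}u(a)\eta_a .$$
We write $\sigma_a$ for the characteristic function of the node $a$, and $f^\circ$ for the restriction of $f^*$ to $\Gamma$.

**Definition 1.** The algebra $V_\Lambda$, with internal linear operators $D_1,\dots,D_N:V_\Lambda\to V_\Lambda$, is a *space of ultrafunctions* if, for some infinitesimal $\varepsilon>0$:

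I. $\oint f^\circ dx=\int f\,dx$ for every $f\in V$ with compact support;

II. $D_if^\circ=(\partial_if)^\circ$ at all finite points, for every $f\in C^1(\mathbb R^N)$;

III. $D_i\sigma_a$ is supported in $B_\varepsilon(a)$, for every $a\in\Gamma$;

IV. $\oint D_iu\,v\,dx=-\oint u\,D_iv\,dx$ for all $u,v\in V_\Lambda$.

### 3.2 Faithful spaces

A *system of cells* is an internal family of disjoint measurable sets $C_a\subset B_\varepsilon(a)$, with $|C_a|=\eta_a$, which covers every standard ball up to a null set. Given such a system, we identify $u\in V_\Lambda$ with the step function $\sum_a u(a)\chi_{C_a}$. Then $\oint$ becomes the Lebesgue integral. If $\varphi$ is standard, continuous and compactly supported, then $\varphi^\circ-\varphi$ is infinitesimal in $L^\infty$. We use this fact without further mention.

**Definition 2.** A space of ultrafunctions is *faithful* if there are a system of cells and an internal linear map $\Pi:V_\Lambda\to C^1_c(\mathbb R^N)^*$ with the following properties:

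- $\Pi\sigma_a$ is supported in $B_\varepsilon(a)$;
- $\Pi f^\circ=f$ at all finite points, for every $f\in C^1(\mathbb R^N)$;
- for every $u\in V_\Lambda$, every standard bounded open set $U$ and every real $q\ge1$,
$$\|\Pi u-u\|_{L^\infty(U)}+\|\nabla\Pi u-Du\|_{L^q(U)}\le\varepsilon\,\|Du\|_{L^1(U_\varepsilon)}.\tag{1}$$

**Theorem 3.** *For every $N\ge2$ there exists a faithful space of ultrafunctions on $\mathbb R^N$. It can be chosen so that, for every $\tau\in\mathcal D'$, the ultrafunction $\tau^\varepsilon=(\tau*\rho_\varepsilon)|_\Gamma$ satisfies*
$$D_i\tau^\varepsilon=(\partial_i\tau)^\varepsilon,\qquad \Pi\tau^\varepsilon=\tau*\rho_\varepsilon$$
*at all finite points, and $\oint\tau^\varepsilon\varphi^\circ dx\sim\langle\tau,\varphi\rangle$ for every $\varphi\in\mathcal D$.*

The proof is given in Section 5.

**Remark 4.** Properties I–IV do not imply faithfulness. The operators $D_i^0$ of Section 5.2 also lead to a space of ultrafunctions, in which $Du=0$ has nonzero solutions supported in the monad of any standard point.

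## 4 Differential calculus for faithful ultrafunctions

In this section $V_\Lambda$ is faithful. A norm is called *locally finite* if it is finite on every standard bounded open set.

### 4.1 Compactness

**Theorem 5.** *Let $1\le p<\infty$, and let $\|Du\|_{L^p}$ be locally finite. There are $c\in\mathbb R^*$ and a standard function $w$ such that*
$$\|u-c-w\|_{L^p(U)}\sim0,\qquad \oint D_iu\,\varphi^\circ dx\sim\langle\partial_iw,\varphi\rangle$$
*for all bounded $U$ and all $\varphi\in\mathcal D$. Moreover $w\in W^{1,p}_{loc}$ if $p>1$, and $w\in BV_{loc}$ if $p=1$. If $Du=0$ at all finite points, then $u$ is constant on the finite points.*

We call $w$ a *shadow* of $u$.

*Proof.* By (1), $\|\nabla\Pi u\|_{L^p}$ is locally finite. Let $c$ be the mean of $\Pi u$ on $B_1$. By the Poincaré inequality, $\Pi u-c$ has finite norm in $W^{1,p}(B_k)$ for every standard $k$. By the Rellich theorem it is infinitely close in $L^p(B_k)$ to a standard function. These functions agree on their common domains and define $w$.

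The first assertion follows from (1), and so does
$$\oint D_iu\,\varphi^\circ dx\sim\int\partial_i\Pi u\,\varphi\,dx=-\int(\Pi u-c)\,\partial_i\varphi\,dx\sim\langle\partial_iw,\varphi\rangle .$$
For $\varphi$ supported in $B_k$, the last number is therefore bounded by $C_k\|\varphi\|_{L^{p'}}$. This gives the regularity of $w$. Finally, if $Du=0$ at all finite points, (1) gives $u=\Pi u$ and $\nabla\Pi u=0$ on every standard ball. ∎

### 4.2 The chain rule

**Theorem 6.** *Let $u=(u_1,\dots,u_m)\in V_\Lambda^m$, with $\|u\|_{L^\infty}$ and $\|Du\|_{L^1}$ locally finite. For all $g\in C^1(\mathbb R^m)$ and $\varphi\in\mathcal D$,*
$$\oint D_i[g(u)]\,\varphi^\circ dx\sim\sum_{k=1}^m\oint\partial_kg(u)\,D_iu_k\,\varphi^\circ dx .$$
*In particular $D_i(u_1u_2)$ and $u_1D_iu_2+u_2D_iu_1$ define the same distribution.*

*Proof.* By II, III and IV, the left side equals $-\oint g(u)(\partial_i\varphi)^\circ dx$. By (1), on bounded sets $u$ and $\Pi u$ are finite and uniformly infinitely close. Hence this number is infinitely close to
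$$-\int g(\Pi u)\,\partial_i\varphi\,dx=\sum_k\int\partial_kg(\Pi u)\,\partial_i\Pi u_k\,\varphi\,dx .$$
Now $\partial_kg(\Pi u)\varphi-\partial_kg(u)\varphi^\circ$ is infinitesimal in $L^\infty$, and $\partial_i\Pi u_k-D_iu_k$ is infinitesimal in $L^1$ on bounded sets. The conclusion follows. ∎

### 4.3 Jacobians and the Gauss theorem

The next statement is the div-curl lemma [13], in the form of weak continuity of Jacobians at the critical exponent.

**Theorem 7.** *Let $\|Du\|_{L^2}$ and $\|Dv\|_{L^2}$ be locally finite, and let $w,z$ be shadows of $u,v$. For every $\varphi\in\mathcal D$,*
$$\oint(D_iu\,D_jv-D_ju\,D_iv)\,\varphi^\circ dx\sim\int(\partial_iw\,\partial_jz-\partial_jw\,\partial_iz)\,\varphi\,dx .$$

*Proof.* By (1) we may replace $Du,Dv$ by $\nabla\Pi u,\nabla\Pi v$. With $c$ as in Theorem 5, the resulting integral equals
$$\int(\Pi u-c)\,(\partial_j\varphi\,\partial_i\Pi v-\partial_i\varphi\,\partial_j\Pi v)\,dx .$$
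Here $\Pi u-c$ may be replaced by $w$. The relation $\int\psi\,\nabla\Pi v\,dx\sim\int\psi\,\nabla z\,dx$ holds for $\psi\in\mathcal D$, and by density for all compactly supported $\psi\in L^2$. So $\Pi v$ may be replaced by $z$. It remains to integrate by parts again. ∎

**Remark 8.** The generalized Gauss theorem of [5] is a consequence of IV, so it holds here. If $\theta_E\in V$ and $\phi$ is a standard $C^1$ field, I and II also give the exact formula
$$\oint\theta_E^\circ\,D\cdot\phi^\circ\,dx=\int_E\nabla\cdot\phi\,dx=\int_{\partial^*E}\phi\cdot\mathbf n_E\,dS .$$
For any bounded measurable set $E$, Theorem 3 gives
$$\oint|D\chi_E^\varepsilon|\,dx=(1+o(1))\int|\nabla(\chi_E*\rho_\varepsilon)|\,dx .$$
The standard part of this number is the perimeter of $E$, finite or not.

The mollification cannot be avoided. Let $E$ be a ball, and suppose that $\oint|D\theta_E^\circ|\,dx$ is finite. Apply Theorem 6 to a function $g$ which fixes $0,\frac12,1$ and has zero derivative at these points. Then $D\theta_E^\circ$ would define the zero distribution, which is false.

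## 5 Construction of a faithful space of ultrafunctions

Theorem 3 is the $\Lambda$-limit of the following statement, in which all objects are standard.

**Proposition 9.** *Let $N\ge2$, $0<\varepsilon<1$ and $R>0$. Let $S\subset\mathbb R^N$ be finite, and let $W\subset C^1(\mathbb R^N)$ and $F\subset V$ be finite dimensional spaces. There exist a finite set $\Gamma\supset S$, disjoint sets $C_a\subset B_\varepsilon(a)$ of measure $\eta_a>0$ covering almost all of $B_R$, and linear maps $D_i:\mathbb R^\Gamma\to\mathbb R^\Gamma$ and $\Pi:\mathbb R^\Gamma\to C^1_c(\mathbb R^N)$, such that:*

*(i) $\sum_af(a)\eta_a=\int f\,dx$ for every $f\in F$ supported in $B_R$;*

*(ii) $D_iw=\partial_iw$ on $\Gamma\cap B_R$ and $\Pi w=w$ on $B_R$, for every $w\in W$;*

*(iii) $D_i\sigma_a$ and $\Pi\sigma_a$ are supported in $B_\varepsilon(a)$;*

*(iv) $D_i$ is antisymmetric for the scalar product $\sum_au(a)v(a)\eta_a$;*

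*(v) inequality (1) holds for all $u\in\mathbb R^\Gamma$, all open $U\subset B_R$ and $1\le q\le1/\varepsilon$.*

We divide space into small cubes and measure, in each cube, how far $u$ is from a $C^1$ function. This defect is amplified and added to $Du$ in the next cube, in the form of a fine oscillation which is nearly a gradient. Antisymmetry produces a term in the backward direction. That term is negligible, because the defect of the next cube is amplified much more.

### 5.1 The grid

Multiply the functions of $W$ by a fixed smooth cutoff equal to $1$ on $B_{R+1}$. Because of (iii), it is enough to treat the new space. So we assume that $W\subset C^1_c(\mathbb R^N)$.

Set $\delta=9^{-N-1}\varepsilon$, and choose $h>0$ with $9h\sqrt N<\varepsilon$. Tile $\mathbb R^N$ with open cubes of side $h$, placed so that no point of $S$ lies on a face of any dyadic subdivision. Let $\mathbf Q$ be a large cube made of tiles, which contains the $1$-neighborhoods of $B_R$, of $S$ and of the supports of the functions of $W$. From now on $Q$ denotes a tile of $\mathbf Q$, and $\ell Q$ is the concentric cube of side $\ell h$. We write $Q^\pm=Q\pm he_1$.

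For the tiles with $3Q\subset\mathbf Q$, choose $\psi_Q\in C_c^\infty(3Q)$ whose sum is $1$ on the supports of the functions of $W$. For $g\in L^2(\mathbf Q)$, let $P_Qg$ be the orthogonal projection of $g|_{3Q}$ onto $W|_{3Q}$, and set
$$Tg=\sum_Q\psi_Q\,P_Qg .$$
The operator $T$ has finite rank, takes values in $C^1_c(\mathbf Q)$ and is the identity on $W$. Moreover $(Tg)|_Q$ depends only on $g|_{5Q}$.

On the restrictions to $Q$ of the range of $T$, taken modulo constants, $\|\nabla y\|_{L^1(Q)}$ is a norm. By finite dimensionality and uniform continuity, we can divide $Q$ into open dyadic cubes $\omega$ so small that
$$|y(x)-y(x')|\le\delta\|\nabla y\|_{L^1(Q)},\qquad|\nabla y(x)-\nabla y(x')|\le\delta\|\nabla y\|_{L^1(Q)}\tag{2}$$
whenever $x,x'$ lie in the same $\omega$ and $y$ is in the range of $T$. Let $Y_Q\subset L^2(Q)$ be spanned by the functions $\chi_\omega$ and by the restrictions of $y,\partial_1y,\dots,\partial_Ny$, for $y$ in the range of $T$.

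The nodes come from a standard variant of the theorem of Tchakaloff [16].

**Lemma 10.** *Let $\mathcal F$ be a finite dimensional space of restrictions to $\omega$ of functions of $V$. Every finite set $S'\subset\omega$ is contained in a finite set $\Gamma_\omega\subset\omega$, with positive weights, such that $\sum_{a\in\Gamma_\omega}f(a)\eta_a=\int_\omega f\,dx$ for all $f\in\mathcal F$.*

*Proof.* An element of $\mathcal F$ which vanishes almost everywhere is zero, as one sees by multiplying it by continuous cutoffs supported in $\omega$. Let $\mathcal C$ be the convex cone generated by the evaluations $\mathrm{ev}_a$, $a\in\omega$, in the dual of $\mathcal F$. The integral $I$ is an interior point of $\mathcal C$. Otherwise, separation would give a nonzero $f\in\mathcal F$ with $f\ge0$ and $\int_\omega f\,dx\le0$. Hence $I-t\sum_{a\in S'}\mathrm{ev}_a\in\mathcal C$ for small $t>0$. ∎

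We apply the lemma in each $\omega\subset Q$, with $S'\supset S\cap\omega$, to the space spanned by $F$ and by the products of two elements of $Y_Q$. Let $\Gamma$ be the set of all the nodes, and let $n_Q$ be the number of nodes in $Q$. Property (i) holds. Since $S'$ may be enlarged at will, we can proceed along each row of tiles in the direction $e_1$ and arrange that
$$n_{Q^+}\ge n_Q+\dim Y_{Q^+}\qquad\text{whenever }Q^+\subset\mathbf Q.\tag{3}$$

Let $H=\mathbb R^\Gamma$, with the scalar product in (iv) and the corresponding norm $\|\cdot\|$. Let $H_Q$ consist of the functions supported in $Q$. Restriction to the nodes is an isometry of $Y_Q$ into $H_Q$, and we identify $Y_Q$ with its image. We write
$$H_Q=Y_Q\oplus Z_Q\quad\text{(orthogonal sum)},\qquad Y=\bigoplus_QY_Q .$$
Until the cells are defined, the $L^1$ norm of a grid function on a union of tiles means the weighted sum over the nodes.

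### 5.2 The generalized derivative

For $u\in H$, we define $Tu$ by applying $T$ to the orthogonal projection of $u$ onto $Y$. This is a $C^1_c$ function, and both $Tu$ and $T_iu:=\partial_iTu$ belong to $Y$. So $T$ and $T_i$ are operators on $H$. They and their adjoints $T^\dagger,T_i^\dagger$ take values in $Y$, and their values on $Q$ depend only on the argument on $5Q$. By the isometry and the classical integration by parts, $T_i^\dagger T$ is antisymmetric. Hence
$$D_i^0=T_i-T_i^\dagger(I-T)$$
is antisymmetric and takes values in $Y$.

The *defect* of $u$ is the grid function $r=u-Tu$. We denote by $r_Q$ its component in $H_Q$.

Number the layers of tiles in the direction $e_1$ by $k(Q)=1,2,\dots$, so that $k(Q^+)=k(Q)+1$. Let $j(Q)\in\{1,2\}$ have the parity of $k(Q)$. This is where $N\ge2$ is used.

By (3), whenever $Q^+\subset\mathbf Q$ there is a linear isometry $B_Q:H_Q\to Z_{Q^+}$. Set $K_Qu=B_Qr_Q$. The adjoint $B_Q^\dagger:H\to H_Q$ vanishes on the orthogonal complement of $Z_{Q^+}$, and in particular on $Y$. Therefore
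$$K_Q^\dagger u=(I-T^\dagger)B_Q^\dagger\,r_{Q^+}.\tag{4}$$
For a number $M>1$, to be chosen below, we define
$$D_i=D_i^0+\sum_{Q:\ j(Q^+)=i}M^{k(Q)}\big(K_Q-K_Q^\dagger\big),\tag{5}$$
where only tiles with $Q^+\subset\mathbf Q$ occur.

**Lemma 11.** *The operators $D_i$ satisfy (ii), (iii) and (iv).*

*Proof.* Each term of (5) is antisymmetric. If $w\in W$, then $r=0$, so (4) and (5) give $D_iw=T_iw=\partial_iw$. If $a\in Q$, then $D_i\sigma_a$ is supported in $9Q$, whose diameter is less than $\varepsilon$. ∎

Let $z_Q$ be the orthogonal projection of $D_{j(Q)}u$ onto $Z_Q$, and put $\mathcal N_Q=\|Du\|_{L^1(9Q)}$.

**Lemma 12.** *Whenever $Q^-\subset\mathbf Q$, we have $z_Q=M^{k(Q^-)}B_{Q^-}r_{Q^-}$. If $M$ is large enough, then for every $u\in H$ and every tile $Q$ which meets $B_R$,*
$$Du=\nabla Tu+z_Q\,e_{j(Q)}+b\quad\text{on }\Gamma\cap Q,\qquad\text{with}\quad|r|\le\delta\mathcal N_Q,\quad|b|\le\delta\mathcal N_Q .\tag{6}$$

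*Proof.* We project (5), with $i=j(Q)$, onto $Z_Q$.

- The term $D_i^0u$ lies in $Y$, so it does not contribute.
- The term $K_{Q'}u$ lies in $Z_{Q'^+}$, so it contributes only for $Q'=Q^-$.
- By (4), $K_{Q'}^\dagger u$ lies in $H_{Q'}+Y$, so it could contribute only for $Q'=Q$. But $j(Q^+)\ne j(Q)$, so this term does not occur in $D_{j(Q)}$.

This proves the first assertion, and shows that $z_Q=0$ in the first layer. Since $B_Q$ is an isometry, it follows that
$$\|r_Q\|=M^{-k(Q)}\|z_{Q^+}\|\le CM^{-k(Q)}\|Du\|_{L^1(Q^+)}.\tag{7}$$
Here and below, $C$ depends on the grid and on $T$, but not on $M$ or $u$.

By (4) and (5), the identity in (6) holds with
$$b_i=-T_i^\dagger r-\sum_{Q':\ j(Q'^+)=i}M^{k(Q')}(I-T^\dagger)B_{Q'}^\dagger\,r_{Q'^+}.$$
On $Q$, the first term depends only on $r|_{5Q}$, and only the tiles $Q'\subset5Q$ contribute to the sum. For such tiles, $Q'^+$ and $Q'^{++}$ lie in $9Q\subset\mathbf Q$. So (7) gives
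$$\|r_{Q'}\|\le CM^{-1}\mathcal N_Q,\qquad M^{k(Q')}\|r_{Q'^+}\|\le CM^{-1}\mathcal N_Q .$$
All norms on $H$ are equivalent, so $|r|+|b|\le CM^{-1}\mathcal N_Q$ on $\Gamma\cap Q$. We fix $M\ge C/\delta$. ∎

### 5.3 The cells and the map $\Pi$

We now shape the cells so that $z_Qe_{j(Q)}$ is nearly the gradient of a small function. This is the usual lamination construction.

**Lemma 13.** *Let $\delta'>0$. For each $Q$ there are disjoint sets $C_a$, $a\in\Gamma\cap Q$, with $|C_a|=\eta_a$ and with $C_a$ contained in the cube $\omega$ which contains $a$, and there is a linear map $L_Q:Z_Q\to C_c^\infty(Q)$, such that*
$$\|L_Qz\|_{L^\infty}+\|\nabla L_Qz-z\,e_{j(Q)}\|_{L^{1/\varepsilon}(Q)}\le\delta'\max|z|\qquad\text{for all }z\in Z_Q .$$

*Proof.* It suffices to work in one cube $\omega\subset Q$. Let $j=j(Q)$. The weights of the nodes of $\omega$ add up to $|\omega|$. Cut $\omega$ into $n$ equal slabs perpendicular to $e_j$. Cut each slab into parallel layers, one for each node, with thicknesses proportional to the weights. Let $C_a$ be the union of the $n$ layers of $a$.

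If $z\in Z_Q$, its step function depends only on $x_j$ in $\omega$. It has mean zero on each slab, because $z$ is orthogonal to $\chi_\omega$. So its primitive $\zeta(x_j)$, taken from a face of $\omega$, satisfies $|\zeta|\le n^{-1}\max|z|$. For $\chi\in C_c^\infty(\omega)$ with $0\le\chi\le1$,
$$\nabla(\chi\zeta)-z\,e_j=(\chi-1)z\,e_j+\zeta\nabla\chi .$$
Choose first $\chi$ close to $1$ in $L^{1/\varepsilon}(\omega)$, and then $n$ large. Finally mollify $\chi\zeta$. Since $Z_Q$ has finite dimension, one small radius of mollification serves for all $z$. ∎

The vector $z_Q$ is the image of $Du|_Q$ under a fixed linear map. So we can choose $\delta'$ such that $\delta'\max|z_Q|\le\delta\mathcal N_Q$ for all $u$ and $Q$. We define
$$\Pi u=Tu+\sum_QL_Qz_Q .$$

*Proof of Proposition 9.* By the first assertion of Lemma 12, $z_Q$ depends only on $u|_{7Q}$ and vanishes for $u\in W$. Hence $\Pi$ satisfies (ii) and (iii). It remains to prove (v).

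Let $Q$ meet $B_R$, and set $y=Tu$. We sum the identity in (6), with the weights, over the nodes of a cube $\omega\subset Q$. The quadrature is exact for $\nabla y$, and the sum of $z_Q$ is zero. Thus
$$\Big|\int_\omega\nabla y\,dx\Big|\le\|Du\|_{L^1(\omega)}+\delta|\omega|\,\mathcal N_Q .$$
By (2),
$$\int_\omega|\nabla y|\,dx\le\Big|\int_\omega\nabla y\,dx\Big|+\delta|\omega|\,\|\nabla y\|_{L^1(Q)} .$$
Summing over $\omega$, and using $|Q|\le1$ and $\delta\le\frac12$, we obtain
$$\|\nabla y\|_{L^1(Q)}\le3\mathcal N_Q.\tag{8}$$

For $x\in C_a\subset Q$ we have
$$\begin{aligned}\Pi u(x)-u(a)&=[y(x)-y(a)]-r(a)+L_Qz_Q(x),\\ \nabla\Pi u(x)-Du(a)&=[\nabla y(x)-\nabla y(a)]-b(a)+[\nabla L_Qz_Q(x)-z_Q(a)e_{j(Q)}].\end{aligned}$$
By (2), (6), (8) and Lemma 13, for $1\le q\le1/\varepsilon$,
$$\|\Pi u-u\|_{L^\infty(Q)}+\|\nabla\Pi u-Du\|_{L^q(Q)}\le9\delta\,\mathcal N_Q .$$
We add these inequalities over the tiles which meet $U$. The corresponding cubes $9Q$ lie in $U_\varepsilon$ and overlap at most $9^N$ times. Since $9^{N+1}\delta=\varepsilon$, this gives (1). ∎

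*Proof of Theorem 3.* Given $\lambda\in\mathfrak L$, let $n$ be its cardinality plus $2$. Apply Proposition 9 with $\varepsilon=1/n$, $R=n$ and $S=\lambda\cap\mathbb R^N$. Let $W$ be spanned by $\lambda\cap C^1(\mathbb R^N)$ and by the functions $\tau*\rho_{1/n}$, $\tau\in\lambda\cap\mathcal D'$. Let $F$ be spanned by $\lambda\cap V$ and by the products of two elements of $W$.

In the $\Lambda$-limit, $\varepsilon$ is infinitesimal and $R$ is infinite. By transfer we obtain Definitions 1 and 2 and the two identities for $\tau^\varepsilon$. Finally,
$$\oint\tau^\varepsilon\varphi^\circ dx=\int(\tau*\rho_\varepsilon)\,\varphi\,dx\sim\langle\tau,\varphi\rangle .\qquad∎$$

## 6 An impossibility theorem

In the construction the number of nodes grows along each row, and the estimate is lost at the far end. On a torus the rows close up. We show that in even dimension no other construction can succeed there.

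Let $\Gamma\subset(\mathbb T^N)^*$ be hyperfinite, with internal positive weights, and let $D_1,\dots,D_N$ be internal linear operators on the grid functions. We assume only the following:

(a) $\oint\varphi^\circ dx\sim\int\varphi\,dx$ for every $\varphi\in C^\infty(\mathbb T^N)$;

(b) $Du=0$ only if $u$ is constant;

(c) if $\|Du\|_{L^2}$ is finite, there is $w\in H^1(\mathbb T^N)$ such that $\oint D_iu\,\varphi^\circ dx\sim\int\partial_iw\,\varphi\,dx$ for all $i$ and all smooth $\varphi$.

Locality and antisymmetry are not required. If $\nabla w=0$ in (c), we say that $Du$ is *weakly null*.

**Theorem 14.** *Let $N$ be even, and assume (a), (b) and (c). There are real grid functions $u,v$, whose gradients $Du,Dv$ have finite $L^2$ norm and are weakly null, such that*
$$\oint(D_iu\,D_jv-D_ju\,D_iv)\,\varphi^\circ dx\not\sim0$$
*for some $i,j$ and some $\varphi\in C^\infty(\mathbb T^N)$.*

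*Proof. Step 1: an elliptic system of negative index.* Let $c_1,\dots,c_N$ be the half-spin matrices, of size $2^{N/2-1}$. They satisfy
$$c_i^\dagger c_j+c_j^\dagger c_i=c_ic_j^\dagger+c_jc_i^\dagger=2\delta_{ij}.$$
For $N=2$ they are $1$ and $\sqrt{-1}$.

Let $\pi(x)$ be a smooth family of orthogonal projections of $\mathbb C^l$, $x\in\mathbb T^N$. By the Atiyah–Singer theorem [1], the Dirac operator $\sum_ic_i\partial_i$, twisted by the range of $\pi$, has index $d=\pm\int\mathrm{ch}(\pi)$. This is nonzero for the pull-back of the Bott bundle under a map $\mathbb T^N\to S^N$ of degree one. Replacing $\pi$ by $1-\pi$ changes the sign of $d$, so we may assume $d<0$. Set
$$A_i=c_i\otimes\pi+c_i^\dagger\otimes(1-\pi),\qquad L=\sum_iA_i(x)\,\partial_i,$$
and let $m$ be the size of the $A_i$.

Up to terms of order zero, $L$ is the direct sum of the Dirac operator twisted by $\pi$ and of minus the adjoint of the one twisted by $1-\pi$. So $L:H^1\to L^2$ has index $2d<0$. That is,
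$$\kappa:=\dim\ker L<\kappa':=\dim\ker L^\dagger,$$
and both kernels consist of smooth functions.

We have $A_i^\dagger A_j+A_j^\dagger A_i=2\delta_{ij}$. For $G=(G_1,\dots,G_N)\in(\mathbb C^m)^N$, write $AG=\sum_iA_iG_i$ and $B_{ij}=A_j^\dagger A_i$. Then
$$|AG|^2=|G|^2+\sum_{i<j}\big(\langle B_{ij}G_i,G_j\rangle-\langle B_{ij}G_j,G_i\rangle\big).\tag{9}$$

*Step 2: counting dimensions.* Let $n$ be the number of nodes. By (b), the gradients $G=Du$ of the $\mathbb C^m$-valued grid functions form a space of dimension at least $m(n-1)$. We impose two sets of linear conditions on $G$.

First, $G$ must be orthogonal to $(\nabla k)^\circ$ for every $k\in\ker L$. The constants belong to $\ker L$, so these are at most $\kappa-m$ conditions.

Second, $AG$ must lie in the span of $\phi_1^\circ,\dots,\phi_{\kappa'}^\circ$, where the $\phi_\alpha$ form an orthonormal basis of $\ker L^\dagger$. By (a), the Gram matrix of the $\phi_\alpha^\circ$ is infinitely close to the identity. So they are independent, and these are at most $mn-\kappa'$ conditions.

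Since
$$m(n-1)-(\kappa-m)-(mn-\kappa')=\kappa'-\kappa>0,$$
there is a solution $G=Du$ with $\|G\|_{L^2}=1$. We have $AG=\sum_\alpha t_\alpha\phi_\alpha^\circ$, with finite coefficients $t_\alpha$.

*Step 3: conclusion.* Let $w$ be given by (c), applied to the real and imaginary parts of the components of $u$. Testing the last equation with smooth functions gives
$$Lw=\sum_\alpha\mathrm{st}(t_\alpha)\,\phi_\alpha .$$
The range of $L$ is orthogonal to $\ker L^\dagger$, so both sides vanish. Thus $\|AG\|_{L^2}\sim0$ and $w\in\ker L$. The first set of conditions, with $k=w$, gives $\int|\nabla w|^2dx=0$. So $G$ is weakly null.

By (9), the pointwise integral of the last sum in (9) is infinitely close to $-1$. That sum is a finite linear combination, with smooth coefficients, of Jacobians of the real and imaginary parts of the components of $u$. At least one of these terms has an integral which is not infinitesimal. ∎

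**Corollary 15.** *Let $N$ be even. In a faithful space on $\mathbb R^N$, the finite nodes, their weights and the matrices of the $D_i$ cannot all be invariant under $\mathbb Z^N$.*

*Proof.* Otherwise, by III, the periodic grid functions would define a calculus on $\mathbb T^N$. Choose $\psi\in\mathcal D$ with $\sum_{k\in\mathbb Z^N}\psi(\cdot+k)=1$, so that integrals on the torus are integrals against $\psi$. Then I gives (a), and Theorem 5 gives (b) and (c). Theorem 7 now contradicts Theorem 14. ∎

We do not know whether Theorem 14 holds for odd $N\ge3$.

## 7 Some examples

Let $V_\Lambda$ be faithful, and let $\Omega\subset\mathbb R^N$ be any nonempty bounded open set. We express the Dirichlet condition by the space
$$V_0(\Omega)=\{u\in V_\Lambda:\ u(a)=0\text{ unless }B_{2\varepsilon}(a)\subset\Omega^*\}.$$
It contains $v^\circ$ for every $v\in C^1_c(\Omega)$.

If $u\in V_0(\Omega)^m$, then $\Pi u\in C^1_c(\Omega;\mathbb R^m)^*$, and the step functions $u$ and $Du$ vanish outside $\Omega^*$. By (1), for all real $p,q\ge1$,
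$$\|\Pi u-u\|_{L^\infty}+\|\nabla\Pi u-Du\|_{L^q}\le o(1)\,\|Du\|_{L^p}.\tag{10}$$
In particular $\|u\|_{L^p}\le C\|Du\|_{L^p}$, with a standard constant $C$.

### 7.1 A minimization result

Let $1\le p<\infty$, and let $f:\overline\Omega\times\mathbb R^m\times\mathbb R^{m\times N}\to\mathbb R$ be continuous, normalized by $f(x,0,0)=0$. We compare
$$J(v)=\int_\Omega f(x,v,\nabla v)\,dx,\qquad J^\circ(u)=\sum_{a\in\Gamma\cap\Omega^*}f(a,u(a),Du(a))\,\eta_a .$$
Writing $\mu=1+|s|+|\xi|$, we make the following assumptions:

1. $|f(x,s,\xi)|\le C\mu^p$;
2. for every $\delta>0$ there is $t>0$ such that $|f(x,s,\xi)-f(x',s',\xi')|\le\delta\mu^p$ whenever $|x-x'|+|s-s'|\le t$ and $|\xi-\xi'|\le t\mu$;
3. $f(x,s,\xi)\ge f_0(x,\xi)-C\mu^{p_0}$, where $0\le p_0<p$, the function $f_0$ is continuous and positively $p$-homogeneous in $\xi$, and for some $c>0$
$$\int_\Omega f_0(x,\nabla v)\,dx\ge c\int_\Omega|\nabla v|^p\,dx\qquad\text{for all }v\in C^1_c(\Omega;\mathbb R^m).$$

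No convexity is assumed, and coercivity is required only after integration. The class contains polynomial multi-well energies, integrands of linear growth, and coercive quadratic functionals which satisfy only the Legendre–Hadamard condition. It also contains the functionals of [5, Section 6.1] when the coefficient $a$ is uniformly continuous and lies between two positive constants, and the lower order term is continuous.

**Lemma 16.** *Under assumptions 1 and 2, if $u\in V_0(\Omega)^m$ and $\|Du\|_{L^p}$ is finite, then $J^\circ(u)\sim J(\Pi u)$.*

*Proof.* For $x\in C_a\cap\Omega^*$, put $\hat x=a$ if $a\in\Omega^*$, and $\hat x=x$ otherwise. Both $u$ and $Du$ vanish at the nodes outside $\Omega^*$ and at those whose cell is not contained in $\Omega^*$. Since $f(x,0,0)=0$, we have
$$J^\circ(u)=\int_\Omega f(\hat x,u,Du)\,dx .$$

Let $e=\nabla\Pi u-Du$ and $\mu=1+|u|+|Du|$. Fix a standard $\delta>0$, and take $t$ from assumption 2. By (10), $|x-\hat x|+|\Pi u-u|$ is infinitesimal. So, where $|e|\le t\mu$, the integrands of $J^\circ(u)$ and $J(\Pi u)$ differ by at most $\delta\mu^p$. Elsewhere, by assumption 1, they differ by at most $C_t|e|^p$. Hence
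$$|J^\circ(u)-J(\Pi u)|\le\delta\int_\Omega\mu^p\,dx+C_t\int_\Omega|e|^p\,dx .$$
The first integral is finite, the second is infinitesimal, and $\delta$ is arbitrary. ∎

**Theorem 17.** *Under assumptions 1, 2 and 3, $J^\circ$ attains its minimum on $V_0(\Omega)^m$, and*
$$\min_{V_0(\Omega)^m}J^\circ\ \sim\ \inf_{W_0^{1,p}(\Omega;\mathbb R^m)}J .$$
*Every minimizer $u$ satisfies $\|u-w\|_{L^p}\sim0$, where $w$ is a standard function which is the $L^p$ limit of a minimizing sequence of $J$. Thus $w$ minimizes the relaxation of $J$. If $p>1$ and $J$ is weakly lower semicontinuous, then $w$ minimizes $J$.*

*Proof.* The integrand $f_0$ satisfies assumptions 1 and 2, by homogeneity and uniform continuity on compact sets. If $\|Du\|_{L^p}=1$, Lemma 16 and (10) give
$$\oint f_0(x,Du)\,dx\sim\int_\Omega f_0(x,\nabla\Pi u)\,dx\ge c\,\|\nabla\Pi u\|_{L^p}^p\sim c .$$
By homogeneity, assumption 3 and the Poincaré inequality, it follows that
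$$J^\circ(u)\ge\frac c2\|Du\|_{L^p}^p-C\qquad\text{for all }u\in V_0(\Omega)^m,$$
with $C$ standard. So $J^\circ$ is an internally continuous and coercive function on a space of hyperfinite dimension. By transfer it has a minimizer $u$. Since $J^\circ(u)\le J^\circ(0)=0$, the norm $\|Du\|_{L^p}$ is finite.

For $v\in C^1_c(\Omega;\mathbb R^m)$, I and II give $J^\circ(v^\circ)=J(v)$. These functions are dense in $W_0^{1,p}$, where $J$ is continuous. Hence $\mathrm{st}\,J^\circ(u)\le\inf J$. On the other hand, Lemma 16 and transfer give $J^\circ(u)\sim J(\Pi u)\ge\inf J$.

By the Rellich theorem and (10), both $\Pi u$ and $u$ are infinitely close in $L^p$ to a standard function $w$. For each standard $k$, the function $v=\Pi u$ satisfies
$$\|v-w\|_{L^p}<1/k,\qquad J(v)<\inf J+1/k .$$
By transfer, some standard $v_k\in C^1_c(\Omega;\mathbb R^m)$ does too. This is the required minimizing sequence. It is bounded in $W_0^{1,p}$ by assumption 3, so it converges weakly to $w$ if $p>1$. The last assertion follows. ∎

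### 7.2 Best constants and eigenvalues

Let $\mathcal A$ be a linear map on $\mathbb R^{m\times N}$ such that $\|\nabla v\|_{L^p}\le C\|\mathcal A\nabla v\|_{L^p}$ on $C^1_c(\Omega;\mathbb R^m)$. Examples are the identity and, for $p>1$, the maps which give the symmetric gradient and the Dirac operator.

**Corollary 18.** *Let $1\le q\le\infty$, and let $S<\infty$ be the best constant on $C^1_c(\Omega;\mathbb R^m)$ in one of the inequalities*
$$\|v\|_{L^q}\le S\,\|\mathcal A\nabla v\|_{L^p},\qquad\|\nabla v\|_{L^p}\le S\,\|\mathcal A\nabla v\|_{L^p}.$$
*The same inequality, with $D$ in place of $\nabla$, holds on $V_0(\Omega)^m$. Its best constant is attained and is infinitely close to $S$.*

*Proof.* Normalize $u$ by $\|Du\|_{L^p}=1$. By (10), each norm in the inequality changes by an infinitesimal when $(u,Du)$ is replaced by $(\Pi u,\nabla\Pi u)$. Moreover $\|\mathcal A\nabla\Pi u\|_{L^p}$ is not infinitesimal. So the quotient of the two norms is at most $S+o(1)$. It attains its maximum by transfer, and on standard functions it equals the classical quotient. ∎

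This includes the Sobolev inequality at the critical exponent, where near-extremal functions concentrate at infinitesimal scales.

**Corollary 19.** *Let $\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ in $\Omega$. Let $\lambda_1^\circ\le\lambda_2^\circ\le\cdots$ be the eigenvalues of $\oint|Du|^2dx$ on $V_0(\Omega)$, with respect to $\oint u^2dx$. Then $\lambda_k^\circ\sim\lambda_k$ for every standard $k$, and $\lambda_k^\circ$ is infinite for every infinite $k$.*

*Proof.* Let $k$ be standard. Using standard subspaces of $C^1_c(\Omega)$ in the min-max formula, we get $\mathrm{st}\,\lambda_k^\circ\le\lambda_k$. So $\|Du\|_{L^2}\le C\|u\|_{L^2}$ on the span of the first $k$ eigenvectors. By (10), $\Pi$ is injective on this span and changes the Rayleigh quotient by an infinitesimal. Hence $\lambda_k\le\mathrm{st}\,\lambda_k^\circ$. The last assertion holds because $\lambda_k\to\infty$. ∎

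### 7.3 A degenerate example

Assumption 3 cannot be dropped, whichever space of ultrafunctions is used. Consider the functional proposed at the end of [5],
$$J^\circ(u)=\oint\Big(\tfrac12a(u)|Du|^2-\gamma u\Big)\,dx,\qquad\gamma>0,$$
where $a=0$ on $[1,2]$ and $a=1$ elsewhere.

Its classical counterpart is bounded below on $H^1_0(\Omega)$. Indeed, if $A(s)=\int_0^sa$, then $a(v)|\nabla v|^2=|\nabla A(v)|^2$ and $v\le A(v)+1$.

Take $x_0\in\Omega$ and $v\in C^1_c(\Omega)$ equal to $3/2$ near $x_0$, and set $u_t=v^\circ+t\sigma_{x_0}$. By IV we have $D\sigma_{x_0}(x_0)=0$, so $Du_t(x_0)=0$. At the other nodes of $B_\varepsilon(x_0)$ we have $a(u_t)=0$. By III, nothing depends on $t$ outside this ball. Therefore
$$J^\circ(u_t)=J^\circ(v^\circ)-\gamma\,t\,\eta_{x_0},$$
which is unbounded below as $t$ ranges over $\mathbb R^*$. The same computation applies to a continuous coefficient which vanishes on $[1,2]$. Thus the existence statement of [5, Section 6.1] also needs a hypothesis which excludes such coefficients.
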